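\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\ef}{\mathrm{e}^{-f}}
\newcommand{\eps}{\varepsilon}

\title[Dynamical stability for the generalized Ricci flow]{A short proof of dynamical stability for the generalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raffero and Vezzoni proved that a compact Ricci-flat metric which locally maximizes the generalized lambda-functional is dynamically stable under the generalized Ricci flow. We derive their theorem from the finite-dimensional {\L}ojasiewicz inequality and one energy estimate, working in the DeTurck gauge throughout.
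\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$. A family of Riemannian metrics $g_t$ and closed 3-forms $H_t$ on $M$ solves the \emph{generalized Ricci flow} (\emph{gRF}) if
\begin{equation}\label{gRF}
\begin{dcases}
\partial_t g_t=-2\,\Rc_{g_t}+\tfrac12H_t^2,\\
\partial_t H_t=\Delta_{g_t}H_t,
\end{dcases}
\end{equation}
where $H^2_{ij}=H_{ipq}H_j{}^{pq}$ and $\Delta_g=-(dd_g^*+d_g^*d)$. The system comes from the renormalization of sigma models \cite{CFMP,OSW}, and its geometry is the subject of the book \cite{GS}.

\smallskip
The counterpart for \eqref{gRF} of Perelman's lambda-functional \cite{Per} was found in \cite{OSW}. It is the minimum $\lambda(g,H)$ of
\[
\mathcal F(g,H,f)\coloneqq\int_M\left(R_g-\tfrac1{12}|H|_g^2+|df|_g^2\right)\ef\,dV_g
\]
over the functions $f$ with $\int_M\ef dV_g=1$. From now on, $f$ denotes the minimizer. Thus $\mathrm e^{-f/2}$ is the normalized positive eigenfunction of $\Phi_{g,H}\coloneqq-4\Delta_g+R_g-\frac1{12}|H|^2_g$, and
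\begin{equation}\label{feq}
2\Delta_gf-|df|_g^2+R_g-\tfrac1{12}|H|_g^2=\lambda(g,H).
\end{equation}

Haslhofer and M\"uller \cite{HM} showed that Ricci-flat local maximizers of Perelman's functional are dynamically stable under the Ricci flow. Raffero and Vezzoni extended this to the gRF by means of the functional $\mu(g,b)\coloneqq\lambda(g,db)$, where $b$ is a 2-form.

\begin{theorem}[{\cite[Thm.~1.1]{RV}}]\label{main}
Let $\hat g$ be a Ricci-flat metric on $M$ such that $\mu$ has a local maximum at $(\hat g,0)$ in the $C^\infty$-topology. Then $(\hat g,0)$ has a $C^\infty$-open neighbourhood
\[
\mathcal U\subset C^\infty(M,S^2_+)\times dC^\infty(M,\Lambda^2)
\]
with the following property. For every initial datum in $\mathcal U$, the gRF exists for all $t\ge0$ and, modulo diffeomorphisms, converges smoothly to a pair $(g_\infty,0)$ with $\Rc_{g_\infty}=0$.
\end{theorem}

The proof in \cite{RV} follows the scheme of \cite{HM}. A {\L}ojasiewicz--Simon inequality is deduced from Ebin's slice theorem, the second variation of $\mu$ and an abstract theorem of Colding and Minicozzi \cite{CM}. The flow is controlled for unit time in the DeTurck gauge, through the Nash--Moser theorem. It is then moved to a second gauge, where it is a gradient flow but is no longer strictly parabolic, and $L^2$ bounds are improved by interpolation. Lee's extension to steady solitons \cite{Lee} also rests on a slice theorem, the second variation and \cite{CM}.

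\smallskip
Here we show directly that the DeTurck flow $\partial_tu=Q(u)$, with $u=(g-\hat g,b)$, has finite length. To do so, we replace $-\mu$ with the Lyapunov function
\[
E\coloneqq\|Q\|^2_{W^{k-1,2}}-C_0\,\mu .
\]
By parabolicity, $-dE/dt$ controls the square of the velocity in $W^{k,2}$, the same norm in which the solution has to stay small. Moreover, the {\L}ojasiewicz inequality needed for $E$ may contain $\|Q\|$ on its right-hand side, and this weaker inequality takes only a few lines to prove. The slice theorem, the second variation, the abstract {\L}ojasiewicz--Simon theorem, the Nash--Moser theorem, the second gauge and the interpolation all become unnecessary.

Besides Perelman's first variation formula and textbook elliptic and parabolic theory, we use two classical results.
\begin{itemize}
\item An analytic map of Banach spaces has an analytic local inverse at any point where its differential is an isomorphism, and the corresponding implicit function theorem holds \cite[\S15]{Dei}.
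\item If $\phi$ is real analytic near $0\in\R^m$ and $\phi(0)=0$, then there are $C>0$ and $\theta\in(0,\frac12]$ such that $|\phi|^{1-\theta}\le C|d\phi|$ near $0$ \cite{Loj}.
\end{itemize}

The closest earlier argument is due to Stolarski and Waldron \cite{SW}, who prove stability of integrable, linearly stable Ricci-flat metrics by studying the evolution of the Ricci--DeTurck velocity. They use that this velocity is almost orthogonal to the kernel of the linearization, a property they show to be equivalent to integrability. Lemma~\ref{orth} is a substitute which holds without integrability; compare also Haslhofer's control of the gauge directions in \cite{Has}. Lemma~\ref{loj} adapts Simon's finite-dimensional reduction \cite{Sim}, and the length estimate is the one of {\L}ojasiewicz and Simon. Correcting an energy by a term involving the velocity is a known device for gradient-like systems, see e.g.~\cite{HJ}.

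Section~\ref{setup} collects standard facts on $\mu$ and $Q$. The two lemmas and the theorem are proved in Section~\ref{proof}.

\medskip
\noindent{\bf Notation.}
The bundles of symmetric 2-tensors, of positive definite ones and of 2-forms are $S^2$, $S^2_+$ and $\Lambda^2$. Forms carry the full tensor norm, so that $\mathrm{tr}_gH^2=|H|_g^2$. We fix a Ricci-flat metric $\hat g$, with Levi-Civita connection $\hn$, and use it to define all function spaces. For a section $u=(h,b)$ of $S^2\oplus\Lambda^2$ we write $g=\hat g+h$, $H=db$ and $\mu(u)=\mu(g,b)$. In particular, $\mu(0)=0$.

\section{The functional $\mu$ and the DeTurck flow}\label{setup}

Let $L\coloneqq(\Delta^L_{\hat g},\Delta_{\hat g})$ act on sections of $S^2\oplus\Lambda^2$, where $\Delta^L_{\hat g}$ is the Lichnerowicz Laplacian, with leading term $\hat g^{ij}\hn_i\hn_j$. This operator is elliptic and self-adjoint, and its eigenvalues tend to $-\infty$. Hence the sum $K$ of its eigenspaces with eigenvalue $\ge0$ is a finite-dimensional space of smooth sections. Let $\Pi$ be the $L^2$-orthogonal projection onto $K$, and fix $a>0$ larger than every eigenvalue of $L$. Then
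\[
A\coloneqq a\Pi-L
\]
is positive and commutes with $\Pi$. We give $W^{s,2}$ the equivalent inner product $\langle v,w\rangle_s\coloneqq\langle A^{s/2}v,A^{s/2}w\rangle_{L^2}$, so that $A\colon W^{s,2}\to W^{s-2,2}$ is an isometry and
\begin{equation}\label{CS}
\langle Av,v\rangle_{s-1}=\|v\|_s^2,\qquad |\langle w,v\rangle_{s-1}|\le\|w\|_{s-2}\|v\|_s .
\end{equation}

Fix an integer $k>\frac n2+3$. Then $W^{k,2}\subset C^3$, and multiplication is continuous on $W^{k-2,2}$. Let $B_\eps\coloneqq\{\|u\|_k<\eps\}$. The radius $\eps$ is small and will be decreased finitely many times. The letter $C$ denotes constants depending only on $\hat g$, $a$ and $k$. By the Neumann series, $g^{-1}$ is analytic in $u\in B_\eps$. Therefore any polynomial expression in $g^{-1},u,\hn u,\hn^2u$ with smooth coefficients is an analytic map $B_\eps\to W^{k-2,2}$.

\begin{prop}[cf.~\cite{OSW,RV}]\label{grad}
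The maps $u\mapsto\mu(u)\in\R$ and $u\mapsto\mathrm e^{-f/2}\in W^{k,2}$ extend analytically to $B_\eps$. At a smooth $u$, the $L^2(\ef dV_g)$-gradient of $\mu$ is
\[
\nabla\mu(u)=\left(-\Rc_g-\mathrm{Hess}_gf+\tfrac14H^2,\ -\tfrac12\left(d_g^*H+\nabla f\lrcorner H\right)\right).
\]
\end{prop}

\begin{proof}
Consider the analytic map
\[
(u,w,\nu)\mapsto\Big(\Phi_{g,H}w-\nu w,\ \int_Mw^2dV_g-1\Big)
\]
from $B_\eps\times W^{k,2}(M)\times\R$ to $W^{k-2,2}(M)\times\R$. It vanishes at $(0,w_0,0)$, where $w_0=\mathrm{Vol}(\hat g)^{-1/2}$. Its differential in $(w,\nu)$ at that point is the isomorphism
\[
(\dot w,\dot\nu)\mapsto\Big(-4\Delta_{\hat g}\dot w-\dot\nu w_0,\ 2w_0\int_M\dot w\,dV_{\hat g}\Big).
\]
The implicit function theorem gives an analytic solution $(w(u),\nu(u))$. The eigenfunction $w(u)$ is close to $w_0$, hence positive, so $w(u)=\mathrm e^{-f/2}$ and $\nu(u)=\mu(u)$.

Now vary $u$ in the direction $(\dot h,\dot b)$, and vary the last argument of $\mathcal F$ so as to keep $\ef dV_g$ fixed. Then $\mathcal F\ge\mu$, with equality initially, so the two have the same first variation. The terms of $\mathcal F$ without $H$ contribute $-\int_Mg(\dot h,\Rc_g+\mathrm{Hess}_gf)\,\ef dV_g$ by \cite[\S1.1]{Per}. The variation of $|H|_g^2$ is $-3g(\dot h,H^2)+2g(d\dot b,H)$, and an integration by parts gives the formula.
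\end{proof}

We write $G(u)$ for the norm of $\nabla\mu(u)$ in $L^2(\ef dV_g)$. It is continuous on $B_\eps$ and uniformly equivalent to $\|\nabla\mu(u)\|_0$.

\smallskip
Following DeTurck \cite{DeT}, define a vector field $X$ and a 1-form $\alpha$ by
\[
X^l\coloneqq g^{ij}\big(\Gamma_{ij}^l-\widehat\Gamma_{ij}^l\big),\qquad \alpha_l\coloneqq g^{ij}\hn_ib_{jl},
\]
and consider the flow
\begin{equation}\label{flow}
\partial_tu=Q(u)\coloneqq\left(-2\,\Rc_g+\tfrac12H^2+\Lie_Xg,\ -d_g^*H+X\lrcorner H+d\alpha\right).
\end{equation}
Along it, $\partial_tH=\Delta_gH+\Lie_XH$. Thus, if $\psi_t$ is the isotopy generated by $-X$ with $\psi_0=\mathrm{Id}$, then $(\psi_t^*g_t,\psi_t^*H_t)$ solves \eqref{gRF} on the same time interval and with the same initial datum.

The map $Q\colon B_\eps\to W^{k-2,2}$ is analytic and $Q(0)=0$. DeTurck's computation for the first component, and the Weitzenb\"ock computation for the second, give
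\begin{equation}\label{lin}
Q(u)=g^{ij}\hn_i\hn_ju+F(u,\hn u),\qquad dQ_0=L,
\end{equation}
with $F$ a smooth bundle map. Hence \eqref{flow} is strictly parabolic, and each smooth $u_0\in B_\eps$ has a unique maximal smooth solution \cite[Ch.~15]{Tay}.

\begin{prop}\label{basic}
Let $u_t$, $t\in[0,T)$, $T\le\infty$, be a smooth solution of \eqref{flow} contained in $B_\eps$. Then $\frac d{dt}\mu(u_t)=2\,G(u_t)^2$. Moreover, $u_t$ is bounded in every $C^m$ uniformly in $t$, and it extends beyond $T$ if $T<\infty$.
\end{prop}

\begin{proof}
With $Y\coloneqq X+\nabla f$, Proposition~\ref{grad} gives, for every smooth $u\in B_\eps$,
\begin{equation}\label{split}
Q(u)=2\nabla\mu(u)+P,\qquad P\coloneqq\left(\Lie_Yg,\ Y\lrcorner H+d\alpha\right).
\end{equation}
The variation $P$ changes $(g,H)$ by $(\Lie_Yg,\Lie_YH)$. As $\lambda$ is diffeomorphism invariant, $d\mu_u(P)=0$, which proves the first claim.

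The $C^3$ bound on $u_t$ and \eqref{lin} show that $u$ and $\hn u$ are uniformly Lipschitz in space and time. Since the principal part of \eqref{lin} is scalar, the interior Schauder estimates \cite[Ch.~8]{Kry} apply to each component of $u$, and iterating them bounds all derivatives. If $T<\infty$, then $u_t$ has a smooth limit as $t\to T$, from which the flow can be restarted.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We need two estimates, neither of which involves the flow or the maximality of $\mu$. The first is a {\L}ojasiewicz inequality with $Q$ as an error term.

\begin{lemma}\label{loj}
There is $\theta\in(0,\frac12]$ such that, for $\eps$ small, every smooth $u\in B_\eps$ satisfies
\[
|\mu(u)|^{1-\theta}\le C\left(G(u)+\|Q(u)\|_{k-2}\right).
\]
\end{lemma}

\begin{proof}
The map $a\Pi-Q\colon B_\eps\to W^{k-2,2}$ has differential $A$ at $0$, so it has an analytic local inverse $\Psi$. Both $\Psi$ and $d\mu$ are Lipschitz near $0$. Let $\theta$ be an exponent in the {\L}ojasiewicz inequality for the analytic function $\phi\coloneqq\mu\circ\Psi|_K$, which is defined near $0$ in the finite-dimensional space $K$.

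Put $r\coloneqq G(u)+\|Q(u)\|_{k-2}$, which is at most $1$ for $\eps$ small. Let $x\coloneqq a\Pi u\in K$ and $\bar u\coloneqq\Psi(x)$. Since $u=\Psi(x-Q(u))$, we have $\|u-\bar u\|_k\le Cr$. As a functional on $W^{k,2}$, the differential $d\mu$ has norm at most $CG(u)$ at $u$. Its norm is therefore at most $Cr$ on the whole segment from $u$ to $\bar u$, and so
\[
|\mu(u)-\phi(x)|\le Cr^2,\qquad |\phi(x)|^{1-\theta}\le C|d\phi_x|\le C\|d\mu_{\bar u}\|\le Cr .
\]
Hence $|\mu(u)|^{1-\theta}\le Cr+Cr^{2(1-\theta)}\le Cr$.
\end{proof}

The second estimate controls the component of $Q$ that is not damped by $L$.

\begin{lemma}\label{orth}
For $\eps$ small, every smooth $u\in B_\eps$ satisfies
\[
\|\Pi Q(u)\|_0\le C\,G(u)+C\eps\|Q(u)\|_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{split}, it suffices to show that $\|\Pi P\|_0\le C\eps\|P\|_0$. Write
\[
P=P_0+P_1,\qquad P_0\coloneqq(\Lie_Y\hat g,\ d\alpha),\qquad P_1\coloneqq(\Lie_Yh,\ Y\lrcorner db).
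\]

We first check that $\Pi P_0=0$. Identify vector fields with 1-forms through $\hat g$. Since $\hat g$ is Ricci-flat, we have the standard identities $\Delta^L_{\hat g}\Lie_\xi\hat g=\Lie_{\Delta_{\hat g}\xi}\,\hat g$ and $\Delta_{\hat g}d\xi=d\Delta_{\hat g}\xi$ for every 1-form $\xi$. Expand $Y$ and $\alpha$ in eigenforms of $\Delta_{\hat g}$. The terms with negative eigenvalue contribute to $P_0$ an element of $K^\perp$. The harmonic terms are parallel by Bochner's theorem, and contribute nothing.

Next we prove that
\begin{equation}\label{korn}
\|Y\|_{W^{1,2}}\le C\|P_0\|_0 .
\end{equation}
Let $Z$ be the $L^2$-projection of $Y$ onto the $\hat g$-parallel vector fields. Integration by parts and $\Rc_{\hat g}=0$ give $\|\Lie_Y\hat g\|_{L^2}^2=2\|\hn Y\|_{L^2}^2+2\|\mathrm{div}_{\hat g}Y\|_{L^2}^2$. By the Poincar\'e inequality, $\|Y-Z\|_{W^{1,2}}\le C\|P_0\|_0$. To estimate $Z$, set $\zeta\coloneqq\hat g(Z,\cdot)$. From $\hn\zeta=0$ and the definition of $X$ we get $\mathrm{div}_g\zeta=-\zeta(X)$, and thus
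\[
0=\int_M\mathrm{div}_g(\ef\zeta)\,dV_g=-\int_M\hat g(Z,Y)\,\ef dV_g .
\]
By Proposition~\ref{grad}, $\mathrm{Vol}(\hat g)\,\ef dV_g=\rho\,dV_{\hat g}$ with $|\rho-1|\le C\eps$. Therefore
\[
\|Z\|_{L^2}^2=\int_M\hat g(Z,Y)(1-\rho)\,dV_{\hat g}\le C\eps\|Z\|_{L^2}\|Y\|_{L^2}.
\]
So $\|Y\|_{W^{1,2}}\le C\|P_0\|_0+C\eps\|Y\|_{L^2}$, and \eqref{korn} follows for $\eps$ small.

Since $\|u\|_{C^1}\le C\eps$, \eqref{korn} gives $\|P_1\|_0\le C\eps\|P_0\|_0$. In particular $\|P_0\|_0\le2\|P\|_0$ for $\eps$ small, and $\|\Pi P\|_0=\|\Pi P_1\|_0\le C\eps\|P\|_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Sobolev norms generate the $C^\infty$-topology. We can therefore choose $k>\frac n2+3$, and then $\eps$, so that $\mu\le0$ at all smooth points of $B_\eps$ and the preceding results hold. Let $u_t$ solve \eqref{flow} with smooth initial datum $u_0\in B_\eps$, and let $[0,T)$ be the maximal interval on which it exists and lies in $B_\eps$.

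\smallskip
\noindent\emph{The energy estimate.}
The velocity $v\coloneqq Q(u_t)$ satisfies
\[
\partial_tv=dQ_{u_t}v=-Av+a\Pi v+(dQ_{u_t}-dQ_0)v .
\]
As $Q$ is analytic, the last term has $W^{k-2,2}$-norm at most $C\eps\|v\|_k$. Using \eqref{CS} and $\dim K<\infty$, we obtain
\[
\tfrac12\tfrac d{dt}\|v\|_{k-1}^2\le-(1-C\eps)\|v\|_k^2+C\|\Pi v\|_0^2 .
\]
By Lemma~\ref{orth}, if $\eps$ was chosen small enough, there is $C_0\ge1$ independent of $u_0$ such that
\[
\tfrac d{dt}\|v\|_{k-1}^2\le-\|v\|_k^2+C_0\,G^2 .
\]
Set
\[
E\coloneqq\|v\|_{k-1}^2-C_0\,\mu(u_t),\qquad D\coloneqq\left(\|v\|_k^2+G^2\right)^{1/2}.
\]
Both summands of $E$ are nonnegative, and Proposition~\ref{basic} gives
\begin{equation}\label{diss}
\tfrac d{dt}E\le-D^2 .
\end{equation}

\smallskip
\noindent\emph{Finite length.}
Suppose that $\|u_0\|_{k+1}<\delta$. Near $0$, the map $Q$ is also continuous from $W^{k+1,2}$ to $W^{k-1,2}$, so $E(0)\to0$ as $\delta\to0$. For $\delta$ small we thus have $\|v\|_{k-1}^2\le E\le E(0)\le1$ on $[0,T)$, and Lemma~\ref{loj} yields
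\[
E^{1-\theta}\le\|v\|_{k-1}^{2(1-\theta)}+C|\mu|^{1-\theta}\le CD .
\]
Together with \eqref{diss}, this gives $D\le-C\frac d{dt}E^\theta$ as long as $E>0$. If $E$ reaches zero, then $E$ and $D$ vanish from that time on by \eqref{diss}. In either case,
\begin{equation}\label{length}
\int_0^T\|\partial_tu_t\|_k\,dt\le\int_0^TD\,dt\le C\,E(0)^\theta .
\end{equation}
Fix $\delta$ so small that $\|u_0\|_k+C\,E(0)^\theta<\eps/2$ whenever $\|u_0\|_{k+1}<\delta$. Then $u_t\in B_{\eps/2}$ on $[0,T)$, and Proposition~\ref{basic} forces $T=\infty$. By \eqref{length}, $u_t$ converges in $W^{k,2}$ to some $u_\infty\in B_\eps$. The convergence is smooth because $u_t$ is bounded in every $C^m$.

\smallskip
\noindent\emph{The limit.}
We have $\mu(u_\infty)\le0$, and $\nabla\mu(u_\infty)=0$ because $G(u_t)$ is integrable by \eqref{length}. We conclude with the computation of \cite[Lemma~2.2]{RV}. At $u_\infty$, the trace of the first component of $\nabla\mu$ gives $R_g+\Delta_gf=\frac14|H|_g^2$, which turns \eqref{feq} into
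\[
\Delta_g\ef=\left(\tfrac16|H|_g^2-\mu\right)\ef\ge0 .
\]
The left-hand side has zero integral, so $H=0$ and $f$ is constant. The equation $\nabla\mu(u_\infty)=0$ now reads $\Rc_{g_\infty}=0$.

\smallskip
It remains to define $\mathcal U$. For an exact 3-form $H_0$, let $b_0\coloneqq d^*_{\hat g}\,\mathcal GH_0$, where $\mathcal G$ is the Green operator of $-\Delta_{\hat g}$. Then $db_0=H_0$, and $b_0$ depends continuously on $H_0$ in the $C^\infty$-topology. Hence
\[
\mathcal U\coloneqq\left\{(g_0,H_0)\ \middle|\ \|(g_0-\hat g,b_0)\|_{k+1}<\delta\right\}
\]
is an open neighbourhood of $(\hat g,0)$. For $(g_0,H_0)\in\mathcal U$, take $u_0=(g_0-\hat g,b_0)$. Then $(\psi_t^*g_t,\psi_t^*H_t)$ solves the gRF for all $t\ge0$ and starts at $(g_0,H_0)$. Its pullback by $\psi_t^{-1}$ converges smoothly to $(g_\infty,0)$.
\end{proof}

\end{document}
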